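# A short proof of the critical mass theorem for cell polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niethammer, Röger and Velázquez showed that their obstacle-type model of cell polarization has a unique steady state of each positive mass, which is polarized below a critical mass and not above it. They treated infinite cytosolic diffusion and, by a different argument, finite diffusion in a spherical cell. We give one short proof of both theorems. It uses no parabolic theory, variational inequalities or Fredholm theory, and it applies to cells of any shape.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded domain with connected $C^3$ boundary $\Gamma$. Fix a continuous signal $g:\Gamma\to(0,1)$ and a cytosolic diffusivity $d\in(0,\infty]$. We write $\Delta$ for the Laplace–Beltrami operator on $\Gamma$, $\bar f$ for the mean of $f$ over $\Gamma$, and $f_\pm=\max\{\pm f,0\}$. Unlabelled integrals are over $\Gamma$, and pointwise relations hold almost everywhere.

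A *solution* is a triple $(u,\xi,w)\in H^2(\Gamma)\times L^\infty(\Gamma)\times H^1(\Omega)$ such that

$$\Delta u=(1-g)\xi-gw\quad\text{on }\Gamma, \tag{1}$$

$$u\ge0,\qquad 0\le\xi\le1,\qquad \xi=1\ \text{ on }\{u>0\}, \tag{2}$$

$$\begin{cases} w\text{ is constant}&\text{if }d=\infty,\\ w\text{ is harmonic and } d\,\partial_\nu w=(1-g)\xi-gw\text{ weakly on }\Gamma&\text{if }d<\infty.\end{cases} \tag{3}$$

Its *mass* is $m=\int u$ and its *multiplier* is $\alpha=\bar w$. It is *polarized* if both $\{u>0\}$ and $\{u=0\}$ have positive measure.

The thresholds are defined by linear problems. If $d=\infty$, let $w_*=\int(1-g)\big/\int g$. If $d<\infty$, let $w_*$ be the harmonic function with $d\,\partial_\nu w_*+gw_*=1-g$. In both cases $\int(1-g-gw_*)=0$, so there is a unique $u_*$ with

$$\Delta u_*=1-g-gw_*,\qquad \min_\Gamma u_*=0 .$$

Put

$$m_*=\int u_*,\qquad \alpha_*=\bar w_*,\qquad \alpha_0=\min_\Gamma\frac{1-g}{g}.$$

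**Theorem.** *For every such $\Omega$, $g$ and $d\in(0,\infty]$, the following hold.*

**(a)** *For each $m>0$ there is exactly one solution of mass $m$. Every solution has $u\in W^{2,p}(\Gamma)$ for all $p<\infty$.*

**(b)** *A solution with multiplier $\alpha$ exists if and only if $0\le\alpha\le\alpha_*$. It is unique if $\alpha<\alpha_*$. If $\alpha=\alpha_*$, then $\xi=1$ and $u$ is unique up to an additive constant. The pair $(u,\xi)$ is nondecreasing in $\alpha$. We have $u=0$ if $\alpha<\alpha_0$, and also if $\alpha=\alpha_0$ and $g$ is not constant.*

**(c)** *If $m>m_*$, then $\xi=1$, $\alpha=\alpha_*$ and $u=u_*+(m-m_*)/|\Gamma|>0$.*

**(d)** *If $m<m_*$, then $|\{u=0\}|>0$ and $\alpha<\alpha_*$.*

**(e)** *The map $m\mapsto\alpha$ is strictly increasing on $(0,m_*]$. Moreover, $m_*>0$ if and only if $g$ is not constant.*

Thus the cell is polarized for $0<m<m_*$ and is not polarized for $m>m_*$.

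## 2. Previous proofs and what is new

For $d=\infty$, parts (a)–(d) are the main theorem of Niethammer, Röger and Velázquez [1, Theorem 3.7]. For $d<\infty$ and $\Omega$ the unit ball, the theorem contains their Corollary 4.8 and Theorem 4.11. Section 4 matches the statements. They left open whether a critical mass exists for $d<\infty$ and other shapes.

The proofs in [1] have three parts.

- Existence for given mass starts from a parabolic reaction–diffusion system. It passes through a priori estimates, time-periodic solutions with period tending to zero, and one or two singular limits.
- For $d=\infty$, prescribed multipliers are treated by a variational inequality, whose solutions are then identified with those limits.
- For the ball, comparison uses the maximum principles of Bony and Hopf and $L^p$ bounds for the Dirichlet-to-Neumann map. The critical state comes from the Fredholm alternative and a sign lemma for the adjoint kernel.

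The best later result I know is that of Logioti, Niethammer, Röger and Velázquez [2]. They proved an $L^1$-contraction for the evolution problem, and monotonicity and uniqueness of steady states on general domains. The recent papers [3, 4] refer to [1, 2] for existence and uniqueness. For $d=\infty$ one can also invoke the classical theory of the obstacle problem (see [5], and [6] for manifolds). That route needs a regularity theorem for minimizers to produce $\xi$, and a further argument relating $m$ to $\alpha$.

The present proof has three new features.

1. **We prescribe $m+\alpha$, rather than $m$ or $\alpha$.** A one-paragraph fixed point argument for $\xi$ then constructs solutions directly. Since solutions are ordered, $m$ and $\alpha$ are automatically Lipschitz functions of their sum. This gives both existence statements at once and replaces the first two parts above.
2. **We solve for $w_*$ before $u_*$.** The critical state then comes from a coercive Robin problem and a Poisson equation. This replaces the Fredholm and adjoint analysis and removes the need for spherical symmetry.
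3. **One argument covers all $d$.** The bulk enters through a positive linear operator, which for $d=\infty$ is just an average.

I have not found the critical mass for finite $d$ and general $\Omega$ stated in the literature. Once $u_*$ is defined as above, it can also be deduced from the uniqueness theorem of [2].

Several ingredients are borrowed, although all are proved below. The Robin operator of Lemma 1 appears in [2], and Lemma 2 is a stationary form of the $L^1$-contraction idea of that paper. The bounded penalization in Lemma 3 goes back to Lewy and Stampacchia (see [5, Chapter IV]). Parametrizing a monotone graph by the sum of its coordinates is due to Minty [7].

## 3. Proof of the theorem

Besides the Lax–Milgram lemma and basic Sobolev calculus, we use three textbook facts (see [8]).

- If $f\in L^p(\Gamma)$, $2\le p<\infty$, and $\int f=0$, then $\Delta u=f$ has a solution, unique up to a constant, and $\|u-\bar u\|_{W^{2,p}}\le C\|f\|_{L^p}$. The embedding $H^2(\Gamma)\subset C(\Gamma)$ is compact.
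- Schauder's theorem: a continuous map of a nonempty closed convex subset of a Banach space into a compact subset of itself has a fixed point.
- The gradient of a Sobolev function vanishes a.e. on each level set. Hence $\Delta z=0$ a.e. on $\{z=0\}$ if $z\in H^2(\Gamma)$.

Let $\beta_n(t)=\min\{1,nt_+\}$. If $z\in H^2(\Gamma)$ is nonnegative on a measurable set $A$ and nonpositive off $A$, the last fact gives Kato's inequality in the form

$$\int_A\Delta z=\lim_{n\to\infty}\int\beta_n(z)\,\Delta z=-\lim_{n\to\infty}\int\beta_n'(z)|\nabla z|^2\le0. \tag{4}$$

**Lemma 1 (eliminating $w$).** *There is a bounded linear map $W:L^2(\Gamma)\to H^1(\Omega)$ such that, given (1), condition (3) is equivalent to $w=W((1-g)\xi)$. It satisfies $Wg=1$ and $\int gWf=\int f$. If $f\ge0$ and $f\not\equiv0$, then $Wf>0$ a.e. on $\Gamma$.*

*Proof.* For $d=\infty$, take $Wf=\int f\big/\int g$ and integrate (1).

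For $d<\infty$, let $w=Wf$ be the Lax–Milgram solution of

$$d\int_\Omega\nabla w\cdot\nabla\phi+\int gw\phi=\int f\phi\qquad\text{for all }\phi\in H^1(\Omega). \tag{5}$$

For $f=(1-g)\xi$ this is the meaning of (3). Clearly $Wg=1$, and $\phi=1$ gives $\int gw=\int f$.

Now let $f\ge0$, $f\not\equiv0$. Testing with $\phi_n=1-\beta_n(w)$ gives

$$d\int_\Omega|\nabla\phi_n|^2=n\int(gw-f)\phi_n\le\big|\{x\in\Gamma:0<w(x)<1/n\}\big|\longrightarrow0 .$$

The functions $\phi_n$ and their traces converge boundedly to $\mathbf 1_{\{w\le0\}}$. By the estimate, $\phi_n$ converges in $H^1(\Omega)$ to a constant, so this indicator is constant on $\Gamma$. Since $\int gw=\int f>0$, the constant is $0$. ∎

**Lemma 2 (solutions are ordered).** *Any two distinct solutions can be labelled so that $u_1\le u_2$, $\xi_1\le\xi_2$ and $w_1\le w_2$ on $\Gamma$. Then:*

(i) *$m_1<m_2$, unless $u_1=u_2=0$;*

(ii) *$\alpha_1<\alpha_2$, unless $\xi_1=\xi_2=1$.*

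*Proof.* Put $z=u_2-u_1$ and $f=(1-g)(\xi_2-\xi_1)$. Then $w_2-w_1=Wf$ and

$$\Delta z=f-gWf. \tag{6}$$

By (2), $zf\ge0$. Hence $z,f\ge0$ on $A=\{z>0\}\cup\{f>0\}$, while $z,f\le0$ on $B=\Gamma\setminus A$. By (4) and the identity $\int f_+=\int gW(f_+)$,

$$0\ \ge\ \int_A\Delta z=\int f_+-\int_A gWf=\int_B gW(f_+)+\int_A gW(f_-).$$

If $A$ and $B$ both had positive measure, Lemma 1 would force $f_+=f_-=0$. Then $z$ would be constant by (6), making $A$ or $B$ null. So one of the two sets is null, and after relabelling $z$, $f$ and $Wf$ are all nonnegative.

If $f\equiv0$, then $z$ is a positive constant, so $m_1<m_2$ and $\xi_1=\xi_2=1$. If $f\not\equiv0$, then $Wf>0$, so $\alpha_1<\alpha_2$. If in this second case $m_1=m_2$, then $z=0$ and (6) gives $f=gWf>0$. Thus $\xi_1<1$ a.e., and $u_2=u_1=0$. ∎

**Lemma 3 (existence).** *For each $s\ge0$ there is a solution with $m+\alpha=s$.*

*Proof.* For $\xi\in L^2(\Gamma)$ let $w_\xi=W((1-g)\xi)$. The right side of (1) then has integral zero, so (1) has a unique solution $u_\xi$ with $\int u_\xi+\bar w_\xi=s$. The map $\xi\mapsto u_\xi$ is affine and continuous into $H^2(\Gamma)$. It therefore takes weakly convergent sequences to uniformly convergent ones.

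The set $K=\{\xi\in L^2(\Gamma):0\le\xi\le1\}$ is convex and weakly compact. Schauder's theorem, applied to $\xi\mapsto\beta_n(u_\xi)$, gives $\xi_n\in K$ with $\xi_n=\beta_n(u_{\xi_n})$. Along a subsequence, $\xi_n\rightharpoonup\xi\in K$ and $u_{\xi_n}\to u:=u_\xi$ uniformly. Hence $\xi=1$ on $\{u>0\}$ and $\xi=0$ on $\{u<0\}$.

It remains to show $u\ge0$. Multiplying (1) by $u_-$ gives

$$\int|\nabla u_-|^2=-\int gw_\xi u_-\le0,$$

so $u_-$ is constant. If this constant were positive, we would have $\xi=0$, $w_\xi=0$ and $s=\int u<0$, a contradiction. ∎

**Proof of the theorem.** There are two explicit families of solutions:

$$E_t=(u_*+t,\ 1,\ w_*)\quad(t\ge0),\qquad\quad Z_a=\Big(0,\ \frac{ag}{1-g},\ a\Big)\quad(0\le a\le\alpha_0).$$

The $E_t$ are exactly the solutions with $\xi\equiv1$, and $E_t$ has mass $m_*+t|\Gamma|$. Every solution has $w=W((1-g)\xi)$ and $w_*-w=W((1-g)(1-\xi))$. So Lemma 1 gives

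$$0\le\alpha\le\alpha_*,\qquad\text{and}\qquad \alpha=\alpha_*\iff\xi\equiv1\iff\text{the solution is some }E_t. \tag{7}$$

*Uniqueness and monotonicity.* Lemma 2(i) gives uniqueness in (a). Lemma 2 and (7) give the uniqueness and monotonicity statements in (b).

*Parts (c) and (d).* If $m>m_*$, the unique solution is $E_t$ with $t=(m-m_*)/|\Gamma|$. If $m<m_*$, the solution is not any $E_t$. By (7), $\alpha<\alpha_*$ and the set $\{\xi<1\}\subset\{u=0\}$ has positive measure.

*Existence in (a) and (b).* For each $s\ge0$ choose a solution from Lemma 3, with mass $m(s)$ and multiplier $\alpha(s)$. Both vanish at $s=0$. For $s<s'$, the increments of $m$ and $\alpha$ add up to $s'-s$, and by Lemma 2 they do not have opposite signs. So both lie in $[0,s'-s]$, and both functions are continuous. Since $m(s)\ge s-\alpha_*$, the mass takes every value in $[0,\infty)$. By (c), $\alpha(s)=\alpha_*$ for large $s$, so the multiplier takes every value in $[0,\alpha_*]$.

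*Small multipliers.* Let $\alpha\le\alpha_0$. By Lemma 2(ii), the solution equals $Z_\alpha$ unless $\alpha g/(1-g)\equiv1$. This exception means that $g$ is constant and $\alpha=\alpha_0$.

*Regularity.* Since $0\le(1-g)\xi\le g/\min g$, Lemma 1 gives $0\le w\le1/\min g$ on $\Gamma$. So $\Delta u$ is bounded, and $u\in W^{2,p}(\Gamma)$ for all $p<\infty$.

*Part (e).* If $0<m_1<m_2\le m_*$, then $\xi_1\not\equiv1$, so $\alpha_1<\alpha_2$ by Lemma 2(ii). If $g$ is constant, then $w_*=(1-g)/g$ and $u_*=0$. Conversely, if $u_*=0$, then $w_*=(1-g)/g$ on $\Gamma$. Also $w_*$ is constant: for $d<\infty$, take $\phi=w_*$ in (5). Hence $g$ is constant. ∎

## 4. Comparison with the statements in [1]

For $d=\infty$ we have $w=\alpha$, and (1)–(2) is exactly the problem of [1, Theorem 3.7]. For $d<\infty$, (1)–(3) is the system in [1, Proposition 4.3(2)] with their normalization $a_4=1$. Our $w$ is their $a_6w$, and $d=D/a_6$.

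On the unit ball, [1] writes the problem using the Dirichlet-to-Neumann map $N$ and $\ell=1/d$. Given (1), condition (3) says that $w$ is harmonic and $Nw=\ell\Delta u$. On spherical harmonics of degree $k$, the operators $N$ and $\Delta$ act as $k$ and $-k(k+1)$. So this boundary condition is equivalent to $w=\alpha-\ell(Nu+u-\bar u)$ on $\Gamma$. Thus (1) and (3) together are equivalent to

$$0=\Delta u-(1-g)\xi+\alpha g-\ell g\,(Nu+u-\bar u),$$

which is the equation of [1, Theorem 4.11]. This equivalence does not use (2). Taking $\xi=1$ shows that the resulting linear equation is solvable exactly when $\alpha=\alpha_*$, with solutions $u_*+\text{const}$. That property characterizes $\alpha_*$ and $u_*$ in [1], so the thresholds agree.

Our wording differs from the arXiv version of [1] in three places.

- Connectedness of $\Gamma$ is used tacitly there, in the definition of $u_*$. Without it, uniqueness fails already for constant $g$.
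- The factor $1/|\Gamma|$ in (c) is missing from their Theorem 3.7 but present in their Theorem 4.11.
- Their Theorem 4.11(a) asserts that $m>0$ implies $\alpha>\alpha_0$. This follows from (b) for nonconstant $g$. Constant $g$ must be excluded, since then every $E_t$ has $\alpha=\alpha_0$.

## 5. Complement: the singular limit

The proof above does not use the reaction–diffusion system from which (1)–(3) is derived. For completeness, we also recover that derivation [1, Theorems 3.2 and 4.2], using one pointwise bound.

Let $c\ge c_0>0$ be continuous, let $a_5>0$, and put $g=c/(c+a_5)$. In our normalization, the rescaled steady states of [1] are nonnegative $H^1$ solutions of

$$\Delta u_\varepsilon=\xi_\varepsilon-(c+\varepsilon b_\varepsilon)v_\varepsilon,\qquad \varepsilon\Delta v_\varepsilon=(c+\varepsilon b_\varepsilon+a_5)v_\varepsilon-\xi_\varepsilon-w_\varepsilon .$$

Here $\xi_\varepsilon=u_\varepsilon/(\varepsilon+u_\varepsilon)$, and the coefficient $b_\varepsilon=a_1+a_2u_\varepsilon/(\varepsilon a_3+u_\varepsilon)$ lies in $[0,a_1+a_2]$. The function $w_\varepsilon$ is constant if $d=\infty$. Otherwise it is harmonic with $d\,\partial_\nu w_\varepsilon=a_5v_\varepsilon-w_\varepsilon$. The mass constraint is $\int(u_\varepsilon+\varepsilon v_\varepsilon)+\varepsilon\kappa\int_\Omega w_\varepsilon=m$, with fixed $\kappa,m>0$.

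**Proposition.** *As $\varepsilon\to0$, the triple $(u_\varepsilon,\xi_\varepsilon,w_\varepsilon)$ converges to the solution of (1)–(3) of mass $m$, weakly in $W^{2,p}(\Gamma)\times L^p(\Gamma)\times H^1(\Omega)$ for every $2\le p<\infty$.*

*Proof.* Let $W_1$ be the operator of Lemma 1 with $g$ replaced by $1$; its construction and properties are unchanged. Then $w_\varepsilon=a_5W_1v_\varepsilon$. For $d=\infty$, this follows by adding the two equations and integrating.

Since $v_\varepsilon\in H^2(\Gamma)$, the number $M=\max v_\varepsilon$ is finite, and $w_\varepsilon\le a_5M$ on $\Gamma$. Hence

$$\varepsilon\Delta v_\varepsilon\ge(c_0+a_5)(v_\varepsilon-k),\qquad k=\frac{1+a_5M}{c_0+a_5}.$$

Testing with $(v_\varepsilon-k)_+$ gives $M\le k$, that is, $M\le1/c_0$.

So $v_\varepsilon$ and $\Delta u_\varepsilon$ are bounded in $L^\infty$, $w_\varepsilon$ is bounded in $H^1$, and $\int u_\varepsilon\to m$. Every sequence $\varepsilon\to0$ thus has a subsequence along which $u_\varepsilon,\xi_\varepsilon,v_\varepsilon,w_\varepsilon$ converge weakly and $u_\varepsilon$ converges uniformly. Uniform convergence gives (2). The limits also satisfy

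$$\Delta u=\xi-cv,\qquad (c+a_5)v=\xi+w,\qquad w=a_5W_1v .$$

The middle identity gives $\xi-cv=a_5v-w=(1-g)\xi-gw$, so (1) and (3) hold. By uniqueness in (a), the whole family converges. ∎
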